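\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\RR{\mathcal R}
\title{A Stability property characterizing entropic solutions to conservation laws in $d+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\bf Abstract :} {\it The entropy solutions of a scalar conservation law depend Lipschitz continuously on their initial data in $L^1$. We prove a converse. In any space dimension, if one component of the flux has a positive second derivative, then Kruzhkov's semigroup is the only translation invariant semigroup of weak solutions which satisfies a local $L^1$ Lipschitz estimate, whatever the constant. No entropy inequality, monotonicity or scaling invariance is assumed. The same holds for every flux if the semigroup obeys the maximum principle, and there is a corresponding result for small solutions of strictly hyperbolic systems with genuinely nonlinear or linearly degenerate fields.}

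\section{Introduction}
Let $I\subset\R$ be an interval, possibly the whole line, and let $f\in C^3(\R,\R^d)$. We study $I$-valued solutions of
\begin{equation}\label{scl}
\left.
\begin{array}{rclcl}
\partial_t u+\operatorname{div}_x f(u)&=&0&\mbox{in}&\R_+\times\R^d\,,\\
u(0,x)&=&u_0(x)\,.
\end{array}
\right\}
\end{equation}
Bounded weak solutions of (\ref{scl}) are not determined by $u_0$. Kruzhkov proved in \cite{Kr} that exactly one of them is continuous in time with values in $L^1_{loc}$ and satisfies
\begin{equation}\label{entropy}
\partial_t|u-k|+\operatorname{div}_x\big[\operatorname{sign}(u-k)(f(u)-f(k))\big]\leq0\quad\mbox{for all}\quad k\in\R\,.
\end{equation}
This is the \textit{entropy solution}. He also proved that the operators $S_t:u_0\mapsto u(t)$ satisfy
\begin{equation}\label{stability}
\int_{B_R}|S_tu_0-S_tv_0|\,dx\leq L\int_{B_{R+\Lambda t}}|u_0-v_0|\,dx\quad\mbox{for all}\quad R>0\,,
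\end{equation}
where $L=1$ and $\Lambda$ is a bound for $|f'|$.

There have been several attempts to derive (\ref{entropy}) from a more basic principle. Dafermos \cite{Da1} proposed to maximize the rate at which entropy is dissipated. Blaser and Rivi\`ere \cite{BR} considered the mass of the measure
\[m=\partial_t(u\wedge k)+\operatorname{div}_xf(u\wedge k)\]
in the variables $(t,x,k)$, where $u\wedge k=\min\{u,k\}$. For $d=1$ and $f''\geq c>0$ they showed that a weak solution which minimizes this mass up to every time is the entropy solution.

Such principles are sensitive to the dimension. For the failure of the first one in two-dimensional gas dynamics see \cite{CK}. The second one fails to pick the entropy solution already for plane waves of the Burgers flux $f(u)=(u^2,u^3)$. Indeed, for the flux $u^3$ the states $1$ and $-1$ can be joined by a shock from $1$ to $-\frac12-\varepsilon$, followed by a rarefaction. The mass of $m$ per unit time is
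\[\int_{-\frac12-\varepsilon}^1(1-k)\big|(k+\tfrac12)^2-\varepsilon^2\big|\,dk=\tfrac{27}{64}-\tfrac98\varepsilon^2+O(\varepsilon^3)\,,\]
and the entropy solution corresponds to $\varepsilon=0$.

An older principle does not mention entropy at all. In 1954 Lax \cite{La} put forward, next to vanishing viscosity, the postulate that the physical solutions are those which are stable under perturbations of the data. This leads to the following question: {\it does the estimate (\ref{stability}), with an arbitrary constant $L$, force the entropy condition (\ref{entropy})?}

To make it precise, let $X$ be the set of measurable functions on $\R^d$ with values in a compact subset of $I$.

\begin{definition}\label{def_stable}
A family of maps $S_t:X\to X$, $t\geq0$, is a stable semigroup for (\ref{scl}) if the following holds.
\begin{itemize}
\item[(S1)] $S_0$ is the identity and $S_{t+s}=S_tS_s$. Every trajectory $t\mapsto S_tu_0$ is continuous in $L^1_{loc}$ and is a weak solution of (\ref{scl}).
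\item[(S2)] The maps $S_t$ commute with the translations of $\R^d$.
\item[(S3)] For every compact $K\subset I$ there are a compact $K'\subset I$ and constants $L,\Lambda$ such that, for $K$-valued $u_0,v_0$ and $0\leq t\leq1$, the function $S_tu_0$ is $K'$-valued and (\ref{stability}) holds.
\end{itemize}
\end{definition}

We say that $S$ obeys the \textit{maximum principle} if $a\leq u_0\leq b$ implies $a\leq S_tu_0\leq b$ for all constants $a,b$. The main result of this paper answers the question as follows.

\begin{theorem}\label{main}
Let $d\geq1$ and let $S$ be a stable semigroup for (\ref{scl}). Assume one of the two conditions
\begin{itemize}
\item[(a)] there is $e\in\R^d$ such that $e\cdot f''>0$ on $I$,
\item[(b)] $S$ obeys the maximum principle.
\end{itemize}
Then $S_tu_0$ is the entropy solution of (\ref{scl}) for every $u_0\in X$.
\end{theorem}

Case (a) is the principal one. It concerns a single component of the flux and leaves the others arbitrary, so it covers the Burgers flux $(u^2,\dots,u^{d+1})$ in every dimension. For $d\geq2$ the normal fluxes $\nu\cdot f$ have in general inflection points, and then there is a large supply of nonclassical shocks, which are selected by kinetic relations and arise for instance from diffusive-dispersive regularizations (see \cite{LF}). By Theorem \ref{main}, no rule which admits such a shock can generate a stable semigroup, however it depends on the direction $\nu$.

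One consequence is a nonlinear version of the principle that consistency and stability imply convergence. Consider on the grid $h\mathbb Z^d$, with time step $\lambda h$ and $\lambda$ fixed, the scheme
\[(MU)_j=U_j-\lambda\sum_{k=1}^d\big[G_k(U_{j+\cdot})-G_k(U_{j-e_k+\cdot})\big]\,,\qquad j\in\mathbb Z^d\,.\]
Here $G_k$ is a Lipschitz function of finitely many entries and $G_k(v,\dots,v)=f_k(v)$.

\begin{corollary}\label{schemes}
Let $I$ be compact and let $M$ map $I$-valued sequences to $I$-valued sequences. Assume that for all such sequences
\[\|M^nU-M^nV\|_{\ell^1}\leq L\|U-V\|_{\ell^1}\quad\mbox{for all}\quad n\geq0\,.\]
If (a) holds, or if $M$ obeys the maximum principle, then the scheme started from the cell averages of $u_0\in X$ converges in $L^1_{loc}$ to the entropy solution as $h\to0$.
\end{corollary}

For monotone schemes, where $L=1$, this is the theorem of Harten, Hyman and Lax \cite{HHL} and of Crandall and Majda \cite{CM}.

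\medskip

The method also applies to systems $\partial_tu+\partial_xf(u)=0$. Let $f$ be smooth and strictly hyperbolic on a closed ball $K\subset\R^n$ centered at $0$, each field being genuinely nonlinear or linearly degenerate. Integrable data of small total variation are then evolved by the \textit{standard Riemann semigroup}, whose trajectories are the limits of Glimm's scheme and of vanishing viscosity (see \cite{Br2}, \cite{BB}).

\begin{theorem}\label{systems}
Let $\mathcal D$ be a translation invariant set of measurable functions $\R\to K$ which contains all functions of sufficiently small supremum and total variation. Let $S_t:\mathcal D\to\mathcal D$ satisfy (S1), (S2) and, for $0\leq t\leq1$, the estimate (\ref{stability}). Then there is $\delta>0$ such that $S$ coincides with the standard Riemann semigroup on all $u_0\in L^1$ of total variation less than $\delta$.
\end{theorem}

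Let us compare these statements with earlier work. The case $L=1$ is classical. Quinn \cite{Qu} showed for piecewise smooth solutions that $L^1$ contraction is equivalent to Oleinik's condition \cite{Ol}. A conservative contraction preserves order \cite{CT}, and comparison with the constant solutions then leads to (\ref{entropy}). Contractive semigroups for discontinuous fluxes are classified in \cite{AKR} and \cite{Ca}. Andreianov, Karlsen and Risebro point out in the introduction of \cite{AKR} that semigroups which are Lipschitz without being contractive may exist, and they leave them aside. For $L>1$ there is no comparison principle to start from, and (\ref{stability}) yields no differential inequality. For systems, the closest result is the following one.

\begin{theorem1}\cite{Br1}
On a domain of functions of small total variation, an $L^1$ Lipschitz semigroup which, for piecewise constant data and short times, is given by Lax's solutions of the Riemann problems, has the limits of Glimm's scheme as its trajectories.
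\end{theorem1}

Theorem \ref{systems} shows that, under translation invariance and finite speed of propagation, the assumption on the Riemann problems is automatically satisfied near a constant state. Its mechanism, which is also that of Theorem \ref{main}(a) for $d=1$, is the classical instability of expansion shocks (see \cite{Ge}, \cite{Ol}). That mechanism does not detect nonclassical shocks, and for $d\geq2$ a different argument is needed.

Translation invariance cannot be dropped, as the flux constraints of Colombo and Goatin \cite{CG} show. We do not know whether Theorem \ref{main} remains true with neither (a) nor (b), nor whether continuous dependence would suffice in place of (\ref{stability}).

\vskip 0.5cm

The plan is as follows. In Section \ref{preliminary} we show that a stable semigroup is determined by the plane shocks which it admits, and we study its Riemann solutions. This part rests on Bressan's error formula \cite{Br1}, and Proposition \ref{characterization} is a multidimensional relative of the uniqueness theorems in \cite{BLP} and \cite{BD}. In Section \ref{corrugation} we corrugate a shock from which characteristics emerge. Stability then implies that the emitted state does not vary with the direction of the shock. In the last section we deduce that the flux of the Riemann solution solves a Hamilton--Jacobi equation in which the direction plays the role of time and $e\cdot f$ is the Hamiltonian. The convexity of $e\cdot f$ then carries Oleinik's condition from the direction $e$ to all the others.

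\section{Preliminary results}\label{preliminary}
In this section we characterize the trajectories of bounded variation of a stable semigroup $S$ (Proposition \ref{characterization}). We then derive the properties of its Riemann solutions (Lemmas \ref{riemann} and \ref{errors}). Neither (a) nor (b) is used here.

In each argument all states lie in a compact subinterval of $I$, obtained from the range of the data by applying (S3) a bounded number of times. The constants $L$, $\Lambda$ and $C$ refer to that interval. By (S2) a constant datum stays constant in $x$, hence by (S1) it is stationary. Applying (\ref{stability}) to $u_0$ and its translates gives
\begin{equation}\label{bv}
|DS_tu_0|(B_R)\leq C|Du_0|(B_{R+\Lambda t})\,,\qquad 0\leq t\leq1\,.
\end{equation}

Let $\mathcal W$ be the class of functions $w$ on a strip $[0,T]\times\R^d$, with values in a compact subset of $I$, such that $t\mapsto w(t)$ is bounded in $BV(B_R)$ and Lipschitz in $L^1(B_R)$ for every $R$. By (\ref{bv}) and (\ref{scl}), trajectories with data in $BV_{loc}$ belong to $\mathcal W$. For $w\in\mathcal W$ we define the residual
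\[\rho_h(t,\cdot)=\frac1h\,|w(t+h)-S_hw(t)|\,.\]
For $T\leq1$ we have the error formula
\begin{equation}\label{error}
\int_{B_R}|w(T)-S_Tw(0)|\,dx\leq L\liminf_{h\to0^+}\int_0^{T-h}\!\!\int_{B_{R+\Lambda T}}\rho_h\,dx\,dt\,.
\end{equation}
To see this, put $t_j=r+jh$ with $0<r<h$. Up to two terms of size $O(h)$ in $L^1(B_R)$, the difference $w(T)-S_Tw(0)$ is the sum of the terms
\[S_{T-t_{j+1}}w(t_{j+1})-S_{T-t_{j+1}}S_hw(t_j)\,.\]
We apply (\ref{stability}) to each of them and average over $r$.

\begin{definition}
For $a\neq b$ in $I$, $\nu\in\R^d\setminus\{0\}$ and $s\in\R$, the front $(a,b,\nu,s)$ is the function equal to $a$ for $x\cdot\nu<st$ and to $b$ for $x\cdot\nu>st$. A front is called selected if it is a trajectory of $S$.
\end{definition}

The front $(b,a,-\nu,-s)$ is the same function. If $w\in\mathcal W$ is a weak solution, its blow-up at an approximate jump point is again a weak solution. It therefore cannot depend on $t$ alone, and so it is a front.

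\begin{proposition}\label{characterization}
A weak solution $w\in\mathcal W$ is a trajectory of $S$ if and only if its blow-up at every approximate jump point in $(0,T)\times\R^d$ is selected.
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition \ref{characterization}}]
By the semigroup property we may assume $T\leq1$. Let $w$ be a trajectory and let $w_r=w(z_0+r\,\cdot)$ converge in $L^1_{loc}$ to the front $J=(a,b,\nu,s)$. We choose a sequence $r\to0$ and two times $t_1<t_2$ such that $w_r(t_i)\to J(t_i)$ in $L^1_{loc}(\R^d)$. With $h=r(t_2-t_1)$, (S2) and (\ref{stability}) give
\[\int_{B_{Ah}}|S_hJ(0)-J(h)|\,dx=o(h^d)\quad\mbox{for every}\quad A>0\,.\]
The residual of $J$ is a function of $x\cdot\nu-st$, and it vanishes for $|x\cdot\nu-st|>Ch$. Its integral over bounded sets thus tends to zero along our sequence, and $J$ is selected by (\ref{error}).

Conversely, assume that all blow-ups are selected. Let $Q_r(z)$ be the cylinder $z+(-r,r)\times B_r$, and let $A'=2+\sup|f'|$ and $A=A'+\Lambda$. For $Q_{Ah}(z)$ inside the strip we define $\mu_h$ and $\eta_h$ by
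\[\mu_h(z)=h^{-d}|Dw|(Q_{Ah}(z))\,,\qquad h^{-d}\int_{Q_h(z)}\rho_h=\eta_h(z)\mu_h(z)\,.\]
If $\mu_h(z)=0$ the integral vanishes and we put $\eta_h(z)=0$. We claim that
\begin{equation}\label{claim}
\eta_h\leq C\min\big\{1,\mu_h^{1/(2d)}\big\}\,.
\end{equation}

\noindent\textbf{Proof of (\ref{claim}).} The rescaled semigroups satisfy (S3) with the same constants, so we may take $h=1$ and $z=0$. Write $\mu=\mu_1(0)$ and let $k$ be the mean of $w$ on $Q_A$. Poincar\'e's inequality and the bound on $\partial_tw$ give $\|w(t)-k\|_{L^1(B_A)}\leq C\mu$ for all $|t|<A$. For $|t|<1$ and $0\leq\tau\leq1$ set $u^1(\tau)=w(t+\tau)$ and $u^2(\tau)=S_\tau w(t)$. By (\ref{stability}) and (\ref{bv}),
\begin{equation}\label{two}
\|u^i(\tau)-k\|_{L^1(B_{A'})}\leq C\mu\,,\qquad\int_{-1}^1|D_xu^i(\tau)|(B_{A'})\,dt\leq C\mu\,.
\end{equation}
The first bound gives $\eta_1\leq C$. Now let $\mu\leq1$. The difference $v=u^1-u^2$ vanishes at $\tau=0$ and solves
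\begin{equation}\label{transport}
\partial_\tau v+f'(k)\cdot\nabla v=\operatorname{div}q\,,\qquad|q|\leq C\big(|u^1-k|^2+|u^2-k|^2\big)\,.
\end{equation}
Mollifying in $x$ at a scale $\varepsilon\leq1$ and integrating along characteristics, we find
\[\|v(1)\|_{L^1(B_1)}\leq C\varepsilon|D_xv(1)|(B_2)+\frac C\varepsilon\int_0^1\!\!\int_{B_{A'}}|q|\,dx\,d\tau\,.\]
For a bounded function $\zeta$ on $B_{A'}$, the inequalities of H\"older and Sobolev give
\[\int\zeta^2\leq C\int|\zeta|^{1+1/d}\leq C\|\zeta\|_{L^1}^{1/d}\|\zeta\|_{BV}\,.\]
We integrate in $t$ and use (\ref{two}). This yields $\int_{Q_1}\rho_1\leq C\varepsilon\mu+C\varepsilon^{-1}\mu^{1+1/d}$, and the choice $\varepsilon=\mu^{1/(2d)}$ proves (\ref{claim}).

\medskip

Next we show that for $|Dw|$-almost every $z'$
\begin{equation}\label{etazero}
\sup_{Q_{Ah}(z')}\eta_h\to0\quad\mbox{as}\quad h\to0\,.
\end{equation}
The set where $|Dw|$ has positive upper $d$-dimensional density is $\sigma$-finite for $\mathcal H^d$, and the diffuse part of $Dw$ vanishes on such sets (Proposition 3.92 in \cite{AFP}). Hence $\sup_{Q_{Ah}(z')}\mu_h\to0$ for $|Dw|$-almost every $z'$ outside the jump set, and (\ref{etazero}) follows from (\ref{claim}). If $z'$ is a jump point, its blow-up $J$, centered at $z'$, is a trajectory. Therefore
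\[\int_{Q_{(A+1)h}(z')}\rho_h\leq\frac Ch\int_{Q_{Ch}(z')}|w-J|=o(h^d)\,.\]
So $\eta_h\mu_h\to0$ uniformly on $Q_{Ah}(z')$. Since $\eta_h^{1+2d}\leq C\eta_h\mu_h$ by (\ref{claim}), we obtain (\ref{etazero}) again.

Let $Q\Subset Q'\Subset Q''\Subset(0,T)\times\R^d$. Two applications of Fubini's theorem give, for small $h$,
\[\int_Q\rho_h\leq\frac Ch\int_{Q'}\eta_h\mu_h\,dz\leq C\int_{Q''}\Big(h^{-d-1}\int_{Q_{Ah}(z')}\eta_h\,dz\Big)\,d|Dw|(z')\,.\]
This tends to zero by dominated convergence. Since $\rho_h(t)$ is bounded in $L^1(B_R)$, the times near $0$ and $T$ are negligible. By (\ref{error}), $w$ is a trajectory.
\end{proof}

The criterion of Proposition \ref{characterization} is invariant under the dilations $(t,x)\mapsto(\lambda t,\lambda x)$. Hence $S$ commutes with dilations, first for data in $BV_{loc}$ and then, by density, for all data. It follows that (S3) and (\ref{error}) hold \textit{for all times}, with the same constants. Letting $R\to\infty$ in them, we also obtain their one-dimensional versions on the whole line for functions of $t$ and $x\cdot\nu$.

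It follows too that the trajectory starting from $a$ on $\{x\cdot\nu<0\}$ and $b$ on $\{x\cdot\nu>0\}$ is a function of $\xi=x\cdot\nu/t$. We denote this function by $\RR_\nu(a,b)$ and call it a \textit{Riemann solution}. It equals $a$ for $\xi<-\Lambda|\nu|$ and $b$ for $\xi>\Lambda|\nu|$. Its total variation is at most $L|a-b|$, but it need not be monotone. We write $g_\nu=\nu\cdot f$, or simply $g$. For $\RR=\RR_\nu(a,b)$, equation (\ref{scl}) reads
\begin{equation}\label{ode}
\partial_\xi F=-\RR\,,\qquad\mbox{where}\quad F=F_\nu(a,b;\xi):=g(\RR(\xi))-\xi\RR(\xi)\,.
\end{equation}
Thus $F$ is Lipschitz in $\xi$, and either one-sided limit of $\RR$ may be used in its definition.

\begin{lemma}\label{riemann}
The Riemann solutions have the following properties.
\begin{itemize}
\item[(i)] A function of bounded variation with values in a compact subset of $I$, equal to $a$ near $-\infty$ and to $b$ near $+\infty$, is $\RR_\nu(a,b)$ if and only if it satisfies (\ref{ode}) and each of its jumps is a selected front. In particular, the restriction of a Riemann solution to an interval, extended by its end values, is a Riemann solution. So is the juxtaposition of $\RR_\nu(a,c)$ and $\RR_\nu(c,b)$ at a point $\xi$, if the first equals $c$ to the right of $\xi$ and the second equals $c$ to the left of $\xi$.
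\item[(ii)] The variation of $\RR$ between two continuity points $\xi_1,\xi_2$ is at most $L|\RR(\xi_1)-\RR(\xi_2)|$.
\item[(iii)] The map $(\nu,a,b)\mapsto\RR_\nu(a,b)$ is locally Lipschitz into $L^1_{loc}(\R)$, and $F$ is locally Lipschitz in all its variables.
\item[(iv)] If on an open interval $U$ the values of $\RR$ lie in a compact interval $K$ with $g'(K)\cap\overline U=\emptyset$, then $\RR$ is constant on $U$.
\item[(v)] Let $\RR_\nu(a,b)=c$ near a compact interval $U$, and let $g_\nu'(c)\notin U$. Then for $(\nu',a',b')$ close to $(\nu,a,b)$ the function $\RR_{\nu'}(a',b')$ is constant on a fixed neighbourhood of $U$, and its value there is a Lipschitz function of $(\nu',a',b')$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{riemann}}]
Statement (i) is Proposition \ref{characterization}, and (ii) is the bound on the total variation applied to a restriction.

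In (iii) the dependence on $a$ and $b$ is given by (\ref{stability}). Let $\RR$ and $\RR'$ correspond to $\nu$ and $\nu'$. On a fixed ball, $\RR(x\cdot\nu)-\RR'(x\cdot\nu')$ has $L^1$ norm $O(|\nu-\nu'|)$ by (\ref{stability}). So has $\RR'(x\cdot\nu')-\RR'(x\cdot\nu)$, because $\RR'$ has bounded variation. The statement about $F$ follows by integrating (\ref{ode}).

In (iv) the maps $v\mapsto g(v)-\xi v$ are bi-Lipschitz on $K$, locally uniformly for $\xi\in U$. Since $F$ is Lipschitz, $\RR$ is locally Lipschitz on $U$, and (\ref{ode}) becomes $(g'(\RR)-\xi)\partial_\xi\RR=0$.

In (v) we enlarge $U$ slightly. By (iii) the perturbed solution has a continuity point near each end of $U$ at which it is close to $c$. By (ii) it is uniformly close to $c$ between these two points, so it is constant there by (iv). The Lipschitz dependence follows from (iii).
\end{proof}

We measure how far a front is from being selected by
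\[E(a,b,\nu,s)=\int_{-\infty}^s|\RR_\nu(a,b)-a|\,d\xi+\int_s^\infty|\RR_\nu(a,b)-b|\,d\xi\,.\]
This quantity vanishes for selected fronts and is locally Lipschitz in $a$ and $b$. By self-similarity it is, for every $h$, the integral of the residual of the front in the variable $x\cdot\nu$.

\begin{lemma}\label{errors}
The following holds for $\nu$ in a compact subset of $\R^d\setminus\{0\}$.
\begin{itemize}
\item[(i)] $\RR_\nu(a,b)$ equals $a$ for $\xi<g'(a)-C|a-b|$ and $b$ for $\xi>g'(a)+C|a-b|$. Moreover
\[E(a,b,\nu,s)\leq C|a-b|\big(|a-b|+|g'(a)-s|\big)\,.\]
\item[(ii)] If $\RR_\nu(p,c)=p$ on $(-\infty,s)$, then for every state $q$
\[\int_{-\infty}^s|\RR_\nu(q,c)-q|\,d\xi+\int_s^\infty|\RR_\nu(q,c)-\RR_\nu(p,c)|\,d\xi\leq L\,E(q,p,\nu,s)\,.\]
\item[(iii)] If $w\in\mathcal W$ is constant on each cell of a locally finite partition into polyhedra, then
\[\int_{B_R}|w(T)-S_Tw(0)|\,dx\leq L\int E\,d\mathcal H^d\,.\]
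The last integral is taken over the jump set of $w$ in $[0,T]\times\overline B_{R+\Lambda T}$, and $E$ is evaluated on the front, with $|\nu|=1$, which $w$ presents at the point considered.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{errors}}]
The values of $\RR_\nu(a,b)$ lie within $L|a-b|$ of $a$, so (i) follows from Lemma \ref{riemann}(iv).

For (ii) let $\kappa>0$, and let $w$ be equal to $q$ for $x\cdot\nu<st-\kappa$ and to $\RR_\nu(p,c)(x\cdot\nu/t)$ elsewhere. For small $h$, finite speed of propagation shows that the residual of $w$ is that of a translate of the front $(q,p,\nu,s)$. We apply the one-dimensional version of (\ref{error}) with $T=1$ and let $\kappa\to0$.

In (iii) the residual is at most $C/h$, and it vanishes at distance larger than $Ch$ from the jump set. Near the jump set it coincides with the residual of a single front, except within distance $O(h)$ of the faces of codimension two. The exceptional set has locally volume $O(h^2)$, so the claim follows from (\ref{error}).
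\end{proof}

\section{Corrugation of the emitting fronts}\label{corrugation}
We call a selected front $(p,c,\nu,s)$ \textit{emitting} if $g_\nu'(c)>s$, that is, if the characteristics of the state $c$ move away from it. Let $\mathcal G$ be the set of emitting fronts with $|\nu|=1$. The goal of this section is to show that the emitted states are rare. Define
\[N_0=\{c:\ \mbox{there is }(p,c,\nu,s)\in\mathcal G\mbox{ with }g_\nu'(p)\leq s\}\,.\]
For $N\subset I$, let $\widehat N$ be the smallest set which contains $N\cup N_0$ and satisfies
\[p\in\widehat N\quad\mbox{and}\quad(p,c,\nu,s)\in\mathcal G\quad\Longrightarrow\quad c\in\widehat N\,.\]

\begin{lemma}\label{null}
If $N$ has Lebesgue measure zero, so has $\widehat N$.
\end{lemma}

All directions $\nu$ are allowed in the definition of $\widehat N$. Lemma \ref{null} is a consequence of the next estimate, in which the directions do not appear on the right-hand side.

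\begin{lemma}\label{zigzag}
Let $J=(p,c,\nu,s)\in\mathcal G$. If $J_i=(p_i,c_i,\nu_i,s_i)\in\mathcal G$, $i=1,2$, are close enough to $J$, then
\[|c_1-c_2|\leq\big(C(g'_\nu(p)-s)^++o(1)\big)\,|p_1-p_2|\,.\]
Here $C$ depends on $J$, and $o(1)\to0$ as $J_1,J_2\to J$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{zigzag}}]
We rotate the coordinates so that $\nu=e_1$ and write $x=(x_1,y)$. Put
\[\beta=g'_\nu(p)-s\,,\qquad\Delta=|p_1-p_2|+|c_1-c_2|\,.\]
We may assume $\Delta>0$. It suffices to prove
\begin{equation}\label{goal}
|c_1-c_2|\leq C\beta^+|p_1-p_2|+o(1)\Delta\,.
\end{equation}
We do so by comparing two approximate solutions, each of which alternates between $J_1$ and $J_2$.

The front $J_i$ jumps across a hyperplane $x_1=\ell_i(t,y)$, where the linear form $\ell_i$ is close to $st$. We write
\[r=x_1-\tfrac12(\ell_1+\ell_2)\,,\qquad\tfrac12(\ell_1-\ell_2)=\varepsilon\,\omega\,,\]
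where $\varepsilon\geq0$ and $\omega$ is a linear form in $(t,y)$ of norm one, chosen arbitrarily if $\varepsilon=0$. Then $\varepsilon=o(1)$, and the two hyperplanes are $r=\varepsilon\omega$ and $r=-\varepsilon\omega$. Let $Z(\tau)=\operatorname{dist}(\tau,2\mathbb Z)$. Set $\iota(\tau)=1$ where $Z'=1$ and $\iota(\tau)=2$ where $Z'=-1$. On the corrugated surface
\[\Gamma=\{r=\varepsilon Z(\omega)\}\,,\]
the faces with $\iota(\omega)=i$ are parallel to the hyperplane of $J_i$.

Let $V=(1,f'(c_1))$ be the characteristic vector of $c_1$. Since $r(V)\to g'_\nu(c)-s>0$, the linear form
\[\alpha=\omega-\frac{\omega(V)}{r(V)}\,r\]
has norm between two positive constants. It annihilates $V$, and $|\alpha-\omega|\leq C\varepsilon$ on $\Gamma$. On the side $r>\varepsilon Z(\omega)$ of $\Gamma$ we define
\[w=\begin{cases}c_{\iota(\alpha)}&\mbox{if }r/r(V)<t\,,\\ c_1&\mbox{otherwise.}\end{cases}\]
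Thus each face emits its own state into a stripe parallel to $V$. If $\beta<0$, we use the same formula on the other side of $\Gamma$, with $p_1,p_2$ in place of $c_1,c_2$ and with the corresponding $V$ and $\alpha$. If $\beta\geq0$, we put $w=p_1$ on that side. All faces of $w$ have bounded speed, so $w\in\mathcal W$.

Let $T\geq1$. We estimate $\int E\,d\mathcal H^d$ over the jump set of $w$ in $\{0<t<T,\ |y|<R\}$, divided by $R^{d-1}$, for large $R$. For $d=1$ there is no variable $y$. There are three contributions.
\begin{itemize}
\item The faces outside $\Gamma$ separate $c_1$ from $c_2$, or $p_1$ from $p_2$, and they are characteristic for $c_1$, respectively $p_1$. On them $E\leq C\Delta^2$ by Lemma \ref{errors}(i). They lie in $\{|r|\leq CT\}$ and have area at most $CT^2R^{d-1}$. They contribute at most $CT^2\Delta^2$.
\item The part of $\Gamma$ where $t\leq C\varepsilon$ or $\operatorname{dist}(\omega,\mathbb Z)\leq C\varepsilon$ has area at most $C\varepsilon TR^{d-1}$. There the two traces of $w$ differ by at most $\Delta$ from those of the selected front $J_{\iota(\omega)}$, so $E\leq C\Delta$. This part contributes at most $C\varepsilon T\Delta$.
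\item On the rest of $\Gamma$ the stripes match the faces. If $\beta<0$, then $w$ presents $J_1$ or $J_2$ there, and $E=0$. If $\beta\geq0$, it presents $J_1$ or $(p_1,c_2,\nu_2,s_2)$. Since $J_2$ is selected, Lemma \ref{errors}(ii) and (i) give
\[E(p_1,c_2,\nu_2,s_2)\leq L\,E(p_1,p_2,\nu_2,s_2)\leq C(\beta+o(1))|p_1-p_2|\,.\]
This part contributes at most $CT(\beta^++o(1))|p_1-p_2|$.
\end{itemize}

Let $\tilde w$ be defined in the same way from $Z(\cdot+1)$ and $\iota(\cdot+1)$. It satisfies the same bounds. At $t=0$ the functions $w$ and $\tilde w$ agree outside the layer $0\leq r\leq\varepsilon$. At $t=T$ we have
\[|w-\tilde w|=|c_1-c_2|\quad\mbox{in the whole layer}\quad\varepsilon<r<T\,r(V)\,,\]
where $V=(1,f'(c_1))$. This layer has thickness at least $T/C$. We apply Lemma \ref{errors}(iii) to $w$ and $\tilde w$, and (\ref{stability}) to $w(0)$ and $\tilde w(0)$. Dividing by $R^{d-1}$ and letting $R\to\infty$, we obtain
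\[T|c_1-c_2|\leq C\Big(\varepsilon+T^2\Delta^2+\varepsilon T\Delta+T(\beta^++o(1))|p_1-p_2|\Big)\,.\]
We choose $T=\sqrt{\varepsilon+\Delta}/\Delta$, which is at least $1$ when $\Delta\leq1$. Then $\varepsilon/T\leq\sqrt\varepsilon\,\Delta$ and $T\Delta^2=\sqrt{\varepsilon+\Delta}\,\Delta$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{null}}]
By Lemma \ref{zigzag}, every front of $\mathcal G$ has a bounded neighbourhood in $\mathcal G$ on which $c=\Phi(p)$ for some Lipschitz function $\Phi:\R\to\R$. Countably many of these neighbourhoods cover $\mathcal G$. Hence $\widehat N$ is contained in a countable union of Lipschitz images of $N\cup N_0$, and it remains to show that $N_0$ is null.

Fix one such neighbourhood and let $\kappa>0$. By Lemma \ref{zigzag} again, its fronts with $g_\nu'(p)\leq s$ are covered by countably many subsets on each of which $|c_1-c_2|\leq\kappa|p_1-p_2|$. Let $P_1,P_2,\dots$ be the closures of the corresponding sets of states $p$. The function $\Phi$ is $\kappa$-Lipschitz on each $P_j$, so
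\[\Big|\Phi\Big(\bigcup_jP_j\Big)\Big|\leq\kappa\sum_j\Big|P_j\setminus\bigcup_{i<j}P_i\Big|\leq C\kappa\,.\]
The constant depends only on the neighbourhood, and $\kappa$ is arbitrary.
\end{proof}

\section{Proving that the semigroup is entropic}
The main step which remains is the following lemma.

\begin{lemma}\label{oleinik}
Assume (a) or (b). Then every selected front $(a,b,\nu,s)$ with $a<b$ satisfies Oleinik's condition
\begin{equation}\label{chord}
g_\nu(a)-sa\leq g_\nu(k)-sk\quad\mbox{for all}\quad k\in[a,b]\,.
\end{equation}
\end{lemma}

The left-hand side of (\ref{chord}) is $F_\nu(a,b;s)$, so that (\ref{chord}) is Osher's E-flux inequality \cite{Os} for $F$. To prove it we first trace the constant states of a Riemann solution $\RR=\RR_\nu(a,b)$ back to their origin.

A continuity point $\xi$ of $\RR$ is called a \textit{right point} if $g'(\RR(\xi))>\xi$, a \textit{left point} if $g'(\RR(\xi))<\xi$, and \textit{sonic} otherwise. The identity
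\begin{equation}\label{reflection}
\RR_{-\nu}(b,a)(-\xi)=\RR_\nu(a,b)(\xi)
\end{equation}
exchanges right and left points. Let $\xi$ be a right point and $c_0=\RR(\xi)$. By Lemma \ref{riemann}(iv), $\RR=c_0$ on an interval $(s_0,\xi]$, where either $s_0=-\infty$ and $c_0=a$, or $\RR$ jumps at $s_0$. In the second case put $c_1=\RR(s_0-)$. The front $(c_1,c_0,\nu,s_0)$ is emitting. If $g'(c_1)\leq s_0$, then $c_0\in N_0$ and we stop. Otherwise $\RR=c_1$ on a maximal interval $(s_1,s_0)$ made of right points, and we repeat the procedure. We call the sequence $(c_j,s_j)$ the \textit{chain} of $\xi$. By construction,
\begin{equation}\label{finite}
\mbox{if the chain is finite, then}\quad c_0\in\widehat{\{a\}}\,.
\end{equation}

If the chain is infinite, then $s_j$ decreases to a finite limit $s_*$ and $c_j\to z:=\RR(s_*+)$. The number $s_j$ is the mean value of $g'$ between $c_{j+1}$ and $c_j$, and it is smaller than both $g'(c_{j+1})$ and $g'(c_j)$. Hence $g''$ vanishes between these two states, and in the limit
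\begin{equation}\label{infinite}
g''(z)=0\,,\qquad g'(z)=s_*\,.
\end{equation}

\begin{lemma}\label{hamilton}
Assume (a) and put $\varphi=e\cdot f$. Fix $a,b\in I$, and let $\nu$ be such that $\nu+\theta e\neq0$ for all $\theta\geq0$. Set
\[u(\theta,\xi)=\RR_{\nu+\theta e}(a,b)(\xi)\,,\qquad F(\theta,\xi)=F_{\nu+\theta e}(a,b;\xi)\,.\]
Then
\begin{equation}\label{HJ}
\partial_\theta F=\varphi(u)\,,\qquad\partial_\xi F=-u\qquad\mbox{a.e. in }(0,\infty)\times\R\,.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{hamilton}}]
The second identity is (\ref{ode}). We write $g_\theta=g_\nu+\theta\varphi$ and $\RR_\theta=\RR_{\nu+\theta e}$. Let $K\subset I$ be a compact interval which contains the values of $u$, and also the values of all Riemann solutions joining two of them. Put
\[\Sigma_\theta=\{g_\theta'(z):\ z\in K,\ g_\theta''(z)=0\}\,.\]
The set $\{(\theta,\xi):\xi\in\Sigma_\theta\}$ is closed. Sard's theorem applied to the $C^1$ function $-g_\nu''/\varphi''$ shows that for almost every $\theta$
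\begin{equation}\label{simple}
g_\theta''\mbox{ has only simple zeros in }K\mbox{, and so }\Sigma_\theta\mbox{ is finite.}
\end{equation}

Let $\Omega$ be the set of pairs $(\theta,\xi)$, $\theta>0$, such that $\xi$ is a right point of $u(\theta,\cdot)$. By Lemma \ref{riemann}(iv) and (v), $\Omega$ is open, and on $\Omega$ the function $u$ is locally Lipschitz and locally independent of $\xi$. We claim that
\begin{equation}\label{frozen}
\partial_\theta u=0\quad\mbox{a.e. in}\quad\Omega\,.
\end{equation}

\noindent\textbf{Proof of (\ref{frozen}).} A Lipschitz function of one variable maps the set where its derivative vanishes to a null set. Therefore
\[N=\{a\}\cup\{u(\theta,\xi):\ (\theta,\xi)\in\Omega,\ \xi\in\mathbb Q,\ \partial_\theta u(\theta,\xi)=0\}\]
is null, and so is $\widehat N$ by Lemma \ref{null}. The gradient of a Lipschitz function vanishes almost everywhere on the preimage of a null set. It is thus enough to show that, for almost every $\theta$, the value of $u(\theta,\cdot)$ at each right point lies in $\widehat N$.

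We fix $\theta$ satisfying (\ref{simple}) and such that $\partial_\theta u(\theta,\xi)$ exists at every rational right point $\xi$. Consider the chain of a right point. If it is finite, we conclude by (\ref{finite}). Suppose that it is infinite. For $j\geq1$ we pick a rational $\xi_j\in(s_j,s_{j-1})$ and set $\dot c_j=\partial_\theta u(\theta,\xi_j)$. We fix $j$ so large that $(s_*,\xi_j]$ does not meet $\Sigma_\theta$, and we shall prove that $\dot c_j=0$. Then $c_j\in N$, and $c_0\in\widehat N$ as required.

Let $U\subset(s_j,s_{j-1})$ be a compact interval centered at $\xi_j$, and let $l>j$. By Lemma \ref{riemann}(i), $\RR_\theta(c_l,c_j)$ is obtained by restricting $u(\theta,\cdot)$ to $(\xi_l,\xi_j)$. Let $p$ be a value of $u$ close to $c_l$ and let $\theta'$ be close to $\theta$. By Lemma \ref{riemann}(v), $\RR_{\theta'}(p,c_j)$ equals $p$ on $(-\infty,\xi_l]$ and takes a constant value $\Psi(p,\theta')$ on $U$. Its right point $\xi_j$ has a chain whose jumps lie in $[\xi_l,\xi_j]$. This interval does not meet $\Sigma_{\theta'}$, so the chain is finite by (\ref{infinite}). By (\ref{finite}), the continuous function $\theta'\mapsto\Psi(p,\theta')$ takes its values in the null set $\widehat{\{p\}}$. It is therefore constant, and we denote its value by $\Psi(p)$.

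Now restrict $u(\theta',\cdot)$ to $(\xi_l,\xi_j)$ and juxtapose the weak wave $\RR_{\theta'}(u(\theta',\xi_j),c_j)$. This is allowed, because $g_\theta'(c_j)>\xi_j$ and so, by Lemma \ref{errors}(i), that wave is constant on $(-\infty,\xi_j]$. The result is $\RR_{\theta'}(u(\theta',\xi_l),c_j)$. Hence
\begin{equation}\label{composition}
u(\theta',\xi_j)=\Psi\big(u(\theta',\xi_l)\big)\quad\mbox{for }\theta'\mbox{ near }\theta\,.
\end{equation}
Lemma \ref{errors}(ii), with $q=c_l$ and $s=\xi_l$, and Lemma \ref{errors}(i) give
\[|U|\,|\Psi(p)-c_j|\leq C|p-c_l|\big(|p-c_l|+g_\theta'(c_l)-\xi_l\big)\,.\]
We insert $p=u(\theta',\xi_l)$, use (\ref{composition}), divide by $|\theta'-\theta|$ and let $\theta'\to\theta$. Since $\xi_l>s_*$, we obtain
\begin{equation}\label{transmission}
|\dot c_j|\leq C_j\,|\dot c_l|\,\big(g_\theta'(c_l)-s_*\big)\,,
\end{equation}
with $C_j$ independent of $l$.

By (\ref{infinite}), (\ref{simple}) and the inequality $g_\theta'(c_l)>s_*$, we have $g_\theta'''(z)>0$. So $g_\theta'(v)-s_*$ is comparable to $(v-z)^2$ near $z$. The mean of $(v-z)^2$ over any interval with endpoint $c_l$ is at least $\frac14(c_l-z)^2$. As $s_l$ is the mean of $g_\theta'$ between $c_{l+1}$ and $c_l$, it follows that
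\[g_\theta'(c_l)-s_*\leq C(s_l-s_*)\quad\mbox{for}\quad l\geq l_0\,,\]
where $l_0>j$ is large. Together with (\ref{transmission}) this gives
\[|\dot c_j|\sum_{l\geq l_0}\frac{s_{l-1}-s_l}{s_l-s_*}\leq C\,C_j\sum_{l\geq l_0}|\dot c_l|\,(s_{l-1}-s_l)\,.\]
The sum on the right is the integral of $|\partial_\theta u(\theta,\cdot)|$ over $(s_*,s_{l_0-1})$. It is finite by Lemma \ref{riemann}(iii) and Fatou's lemma. The sum on the left is at least the integral of $1/(\xi-s_*)$ over the same interval, which is infinite. Hence $\dot c_j=0$, and (\ref{frozen}) is proved.

\medskip

Since $F=g_\nu(u)+\theta\varphi(u)-\xi u$, (\ref{frozen}) gives $\partial_\theta F=\varphi(u)$ almost everywhere in $\Omega$. The proof of (\ref{frozen}) used only that $\varphi''$ does not vanish. By (\ref{reflection}) it therefore applies to the left points as well.

The jump points of $u(\theta,\cdot)$ are countable for each $\theta$, and $\Sigma_\theta$ is finite for almost every $\theta$. We are left with the sonic points $\xi\notin\Sigma_\theta$. By the implicit function theorem, the solutions $v$ of $g_\theta'(v)=\xi$ with $g_\theta''(v)\neq0$ lie on countably many $C^1$ graphs $v=v_i(\theta,\xi)$. The functions $F_i=g_\theta(v_i)-\xi v_i$ satisfy $\partial_\theta F_i=\varphi(v_i)$. On the set $\{u=v_i\}$ we have $F=F_i$, and hence $\partial_\theta F=\partial_\theta F_i=\varphi(u)$ almost everywhere on this set.
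\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{oleinik}}]
Assume first (a). If $\nu$ is a negative multiple of $e$, then $g_\nu$ is concave, and (\ref{chord}) follows from the Rankine--Hugoniot relation $g_\nu(a)-sa=g_\nu(b)-sb$. Otherwise Lemma \ref{hamilton} applies. Fix $k\in[a,b]$ and consider the locally Lipschitz function
\[P(\theta,\xi)=F(\theta,\xi)-\big(g_\theta(k)-\xi k\big)\,,\qquad\theta\geq0\,.\]
By (\ref{HJ}) and the convexity of $\varphi$,
\[\partial_\theta P+\varphi'(k)\,\partial_\xi P=\varphi(u)-\varphi(k)-\varphi'(k)(u-k)\geq0\quad\mbox{a.e.}\]
So $P$ is nondecreasing along almost every line of direction $(1,\varphi'(k))$, and by continuity along all of them. In particular
\begin{equation}\label{monotone}
P(0,s)\leq P\big(\theta,s+\theta\varphi'(k)\big)\quad\mbox{for all}\quad\theta>0\,.
\end{equation}
For large $\theta$ we have $g_\theta''>0$ on $[a,b]$. The rarefaction wave from $a$ to $b$ is then a solution of (\ref{ode}) without jumps, so it equals $\RR_\theta(a,b)$ by Lemma \ref{riemann}(i). For such $\theta$,
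\[F(\theta,\xi)=\min_{v\in[a,b]}\big(g_\theta(v)-\xi v\big)\,,\]
and hence $P(\theta,\cdot)\leq0$. By (\ref{monotone}) we get $P(0,s)\leq0$, which is (\ref{chord}).

\medskip

Assume now (b). Then there is no emitting front. Indeed, let $(p,c,\nu,s)$ be one, and let $c'$ be strictly between $p$ and $c$ and close to $c$. By Lemma \ref{errors}(i) we may juxtapose this front and $\RR_\nu(c,c')$. Thus $\RR_\nu(p,c')$ takes the value $c$ on an interval, which contradicts the maximum principle.

Consequently, for all $a,b\in I$, the function $\RR_\nu(a,b)$ equals $a$ at its right points and, by (\ref{reflection}), $b$ at its left points. Fix $\nu$ and $s$, and put $\psi(v)=g_\nu(v)-sv$ and $F(a,b)=F_\nu(a,b;s)$. Then $F(a,b)=\psi(v)$ for $v=\RR_\nu(a,b)(s+)$, and by Lemma \ref{riemann}(iv) one of the following holds:
\[\psi'(v)=0\,,\qquad v=a\ \mbox{ and }\ \psi'(a)>0\,,\qquad v=b\ \mbox{ and }\ \psi'(b)<0\,.\]
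For fixed $a$, the first two cases give values of $F$ in a null set, by Sard's theorem. Hence $\partial_bF=0$ for almost every $b$ in these cases, while $\partial_bF=\psi'(b)<0$ for almost every $b$ in the third. So the Lipschitz function $F$ is nonincreasing in $b$. In the same way it is nondecreasing in $a$. For $a\leq k\leq b$ we conclude that
\[F(a,b)\leq F(k,b)\leq F(k,k)=\psi(k)\,,\]
which gives (\ref{chord}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let first $u_0\in X\cap BV_{loc}$. By Proposition \ref{characterization} and Lemma \ref{oleinik}, its trajectory is a weak solution in $BV_{loc}$ which satisfies Oleinik's condition at every approximate jump point. By Vol'pert's chain rule, the entropy production of a $BV$ weak solution is concentrated on the jump set, and its sign there is given by Oleinik's condition (see Sections 4.5 and 8.4 in \cite{Da}). So (\ref{entropy}) holds, and $S_tu_0$ is the entropy solution by Kruzhkov's theorem.

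A general $u_0\in X$ is the limit in $L^1_{loc}$ of its mollifications, whose values lie in a fixed compact subset of $I$. Both $S$ and Kruzhkov's semigroup satisfy (\ref{stability}), so they agree at $u_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{schemes}}]
Let $S^h_tu_0$ be the piecewise constant function obtained from the cell averages of $u_0$ after $\lfloor t/(\lambda h)\rfloor$ steps. The stencil is finite, so the data may be changed outside the numerical domain of dependence of $B_R$. The assumption then gives, for some $\Lambda$,
\begin{equation}\label{discrete}
\int_{B_R}|S_t^hu_0-S_t^hv_0|\,dx\leq L\int_{B_{R+\Lambda t+Ch}}|u_0-v_0|\,dx\,.
\end{equation}
For $u_0\in BV_{loc}$ we apply (\ref{discrete}) to translations by one cell and obtain a local bound on the variation of $S_t^hu_0$. As the $G_k$ are Lipschitz, one time step changes this function by $O(h)$ in $L^1_{loc}$.

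By compactness and a diagonal argument, every sequence $h\to0$ has a subsequence along which $S_t^hu_0$ converges in $L^1_{loc}$, locally uniformly in $t$, for a countable dense set of data. By (\ref{discrete}) it then converges for all $u_0\in X$, and the limit $S$ satisfies (S3). It satisfies (S2) because $S^h$ commutes with the translations of the grid. It is a semigroup by (\ref{discrete}), because $S_t^hS_s^h$ and $S_{t+s}^h$ differ by at most one step. Its trajectories are weak solutions by the Lax--Wendroff theorem \cite{LW}, which says this of any bounded $L^1_{loc}$ limit of a consistent conservative scheme. Finally, $S$ inherits the maximum principle if $M$ obeys it. By Theorem \ref{main}, $S$ is Kruzhkov's semigroup, whichever subsequence was taken.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{systems}}]
Formula (\ref{error}) and Proposition \ref{characterization} hold for functions of small supremum and total variation, with the same proofs. The only change is that (\ref{transport}) becomes a system with the constant matrix $Df(k)$, which we diagonalize.

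Let $u_0\in L^1$ have total variation less than $\delta$. For $t\leq1$ the function $S_tu_0$ is integrable, and its supremum and total variation are at most $L\delta$. Its blow-up at an approximate jump point is a selected front with states $a,b$, where $\sigma=|a-b|\leq L\delta$. By the Rankine--Hugoniot relations, $b$ lies on one of the $n$ shock curves through $a$.

Suppose that this front violates Lax's inequalities. Then its field is genuinely nonlinear and $b$ lies on the expansive half of the curve. Shock and rarefaction curves have a contact of second order (see Chapter 5 in \cite{Br2}). So $a$ is joined by a centered rarefaction wave to a state $b'$ with $|b-b'|\leq C\sigma^3$. This wave is a trajectory by Proposition \ref{characterization}. At $t=1$ the middle third of its fan has length at least $\sigma/C$, and there its values are at distance at least $\sigma/C$ from both $a$ and $b$. Comparing it with the front by means of (\ref{stability}), we get
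\[\sigma^2\leq CL\sigma^3\,.\]
This is impossible if $\delta$ is small.

Thus all approximate jumps satisfy Lax's inequalities, which for weak shocks of these systems are equivalent to Liu's condition. Bressan and De Lellis proved in \cite{BD} that a weak solution which is continuous in $L^1$, takes values in the domain of the standard Riemann semigroup and satisfies Liu's condition at its approximate jumps is a trajectory of that semigroup. This gives the conclusion for $t\leq1$. Along the standard Riemann semigroup the total variation stays below $C\delta$ for all times. After decreasing $\delta$ once more, we can therefore repeat the argument on each interval $[m,m+1]$.
\end{proof}

\begin{thebibliography}{HHL}
\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem[AKR]{AKR} B. Andreianov, K. H. Karlsen, N. H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, Arch. Ration. Mech. Anal. 201 (2011), 27--86.
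\bibitem[BLP]{BLP} P. Baiti, P. G. LeFloch, B. Piccoli, Uniqueness of classical and nonclassical solutions for nonlinear hyperbolic systems, J. Differential Equations 172 (2001), 59--82.
\bibitem[BB]{BB} S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, Ann. of Math. 161 (2005), 223--342.
\bibitem[BR]{BR} M. Blaser, T. Rivi\`ere, A minimality property for entropic solutions to scalar conservation laws in $1+1$ dimensions, arXiv:0907.4215.
\bibitem[Br1]{Br1} A. Bressan, The unique limit of the Glimm scheme, Arch. Rational Mech. Anal. 130 (1995), 205--230.
\bibitem[Br2]{Br2} A. Bressan, \textit{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.
\bibitem[BD]{BD} A. Bressan, C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, arXiv:2305.17203.
\bibitem[Ca]{Ca} P. Cardaliaguet, A note on contractive semi-groups on a 1:1 junction for scalar conservation laws and Hamilton--Jacobi equations, arXiv:2411.12326.
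\bibitem[CK]{CK} E. Chiodaroli, O. Kreml, On the energy dissipation rate of solutions to the compressible isentropic Euler system, Arch. Ration. Mech. Anal. 214 (2014), 1019--1049.
\bibitem[CG]{CG} R. M. Colombo, P. Goatin, A well posed conservation law with a variable unilateral constraint, J. Differential Equations 234 (2007), 654--675.
\bibitem[CM]{CM} M. G. Crandall, A. Majda, Monotone difference approximations for scalar conservation laws, Math. Comp. 34 (1980), 1--21.
\bibitem[CT]{CT} M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, Proc. Amer. Math. Soc. 78 (1980), 385--390.
\bibitem[Da1]{Da1} C. M. Dafermos, The entropy rate admissibility criterion for solutions of hyperbolic conservation laws, J. Differential Equations 14 (1973), 202--212.
\bibitem[Da2]{Da} C. M. Dafermos, \textit{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
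\bibitem[Ge]{Ge} I. M. Gelfand, Some problems in the theory of quasilinear equations, Uspekhi Mat. Nauk 14 (1959), no. 2, 87--158.
\bibitem[HHL]{HHL} A. Harten, J. M. Hyman, P. D. Lax, On finite-difference approximations and entropy conditions for shocks, Comm. Pure Appl. Math. 29 (1976), 297--322.
\bibitem[Kr]{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, Mat. Sb. 81 (1970), 228--255.
\bibitem[La]{La} P. D. Lax, Weak solutions of nonlinear hyperbolic equations and their numerical computation, Comm. Pure Appl. Math. 7 (1954), 159--193.
\bibitem[LW]{LW} P. D. Lax, B. Wendroff, Systems of conservation laws, Comm. Pure Appl. Math. 13 (1960), 217--237.
\bibitem[LF]{LF} P. G. LeFloch, \textit{Hyperbolic Systems of Conservation Laws. The Theory of Classical and Nonclassical Shock Waves}, Birkh\"auser, 2002.
\bibitem[Ol]{Ol} O. A. Oleinik, Uniqueness and stability of the generalized solution of the Cauchy problem for a quasi-linear equation, Uspekhi Mat. Nauk 14 (1959), no. 2, 165--170.
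\bibitem[Os]{Os} S. Osher, Riemann solvers, the entropy condition, and difference approximations, SIAM J. Numer. Anal. 21 (1984), 217--235.
\bibitem[Qu]{Qu} B. Keyfitz Quinn, Solutions with shocks: an example of an $L_1$-contractive semigroup, Comm. Pure Appl. Math. 24 (1971), 125--132.
\end{thebibliography}

\end{document}
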